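# A short proof of Puhalskii's theorem on how large queues build up in a Jackson network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Puhalskii proved that, in an ergodic Jackson network, the unique cheapest large-deviation path from the origin to a point $r$ is the time reversal of the fluid path of the dual network. He also found its cost, its momentum in each face of the orthant, and the faces it can use. We derive all of this directly from the definition of the action. The key step is a change of network parameters that leaves the boundary terms of the cost unchanged. No maximum principle, formula for the Hamiltonian, determinant identity or result on fluid models is assumed.

## 1. Known results and what is new

The sample path large deviation principle for Jackson networks is due to Atar and Dupuis [2], Ignatiouk-Robert [6] and, in the form used here, Puhalskii [10]. It motivates the variational problem below but is not used in the proof.

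Time reversal of the stationary process has long been used to describe how large queues arise. See Anantharam, Heidelberger and Tsoucas [1], Shwartz and Weiss [13], Majewski and Ramanan [8], and Collingwood [4]. For the unpublished works I rely on the account in [11, §4]. Those arguments are probabilistic, and their link to minimisers of the action is the large deviation principle.

The variational theorem is Theorem 3.1 of Puhalskii [11] (arXiv numbering throughout). His is the only direct proof I know. It has five ingredients:

1. A nonsmooth maximum principle (Lemmas 1.2 and 1.3, Appendix A.1).
2. A minimax computation of the Hamiltonian of each face (Appendix A.2).
3. Determinant identities and further algebra that locate zeros of these Hamiltonians (Section 2).
4. A subdifferential computation that identifies the reversed Hamilton equations (Section 3).
5. Quoted results on oblique reflection and on the structure and stability of fluid paths.

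The recent sequel [12] carries the Hamiltonian method to generalised Jackson networks and quotes [11] for the exponential case.

**What is new is the proof.** Ingredients 1–4 are replaced by one identity, (7) below. It gives the lower bound, the case of equality, the momenta and the criterion for a face to be used. Ingredient 5 is replaced by a short direct argument, so no work is moved into a citation.

The momenta, and the idea of bounding the action face by face, come from [11]. The change of parameters (5) is the usual exponential twist of a Jackson network; see [6, 9]. For the coordinate axes, vectors of the type (3) also appear in Ignatiouk-Robert and Tibi [7]. The facts in Lemma 3 are classical, and its proof adapts the fixed-point method of Harrison and Reiman [5] and Chen and Mandelbaum [3].

## 2. The theorem

### The network

There are $K$ nodes, with arrival rates $\lambda_k>0$, service rates $\mu_k>0$ and a substochastic routing matrix $P=(p_{kl})$ of spectral radius less than one. The exit probabilities are $p_{k0}=1-\sum_l p_{kl}$. Indices run over $1,\dots,K$ unless stated otherwise, and inequalities between vectors or matrices are entrywise.

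Let $\nu$ solve the traffic equations $\nu=\lambda+P^{\mathsf T}\nu$. We assume ergodicity, that is, $\nu_k<\mu_k$ for all $k$. Put
$$
\beta_k=\frac{\mu_k}{\nu_k}-1>0,\qquad \theta^*_k=\ln\frac{\mu_k}{\nu_k},\qquad N=\operatorname{diag}(\nu),\qquad R=N(I-P).
$$

For $J\subset\{1,\dots,K\}$, the face $F_J$ consists of the points $x\in\mathbb R_+^K$ with $\{k:x_k=0\}=J$. We write $y_J$ for the restriction of a vector $y$ to $J$. A *path* is a locally absolutely continuous function with values in $\mathbb R_+^K$. We use two elementary facts.

**(A)** If $B$ is a principal submatrix of $P$ or $P^{\mathsf T}$, then $B^n\to0$ and $(I-B)^{-1}=\sum_{n\ge0}B^n\ge I$.

**(B)** For a path $q$ and almost every $t$, $q(t)\in F_J$ implies $\dot q_J(t)=0$. Indeed, a zero of $q_k$ is a minimum of $q_k$.

### The action

For $s\ge0$ and $m>0$ let
$$\ell(s\mid m)=s\ln(s/m)-s+m,$$
with $0\ln0=0$, and set $\ell(0\mid0)=0$. Then $\ell(s\mid m)\ge0$, with equality exactly when $s=m$.

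A *control* $(a,d,\varrho)$ consists of vectors $a,d\in\mathbb R_+^K$ and, for each $k$, a probability vector $(\varrho_{kl})_{l=0}^K$ with $\varrho_{kl}=0$ whenever $p_{kl}=0$. (Thus a route of probability zero cannot be used, as in the computation in [11, Appendix A.2].) Its *velocity* $y$ and its *cost* in $F_J$ are
$$y_k=a_k+\sum_l d_l\varrho_{lk}-d_k,$$
$$
\psi_J=\sum_k\ell(a_k\mid\lambda_k)+\sum_{k\notin J}\ell(d_k\mid\mu_k)+\sum_{k\in J}\ell(d_k\mid\mu_k)\mathbf 1_{\{d_k>\mu_k\}}+\sum_k d_k\sum_{l=0}^K\ell(\varrho_{kl}\mid p_{kl}).\tag{1}
$$

Let $L_J(y)$ be the infimum of $\psi_J$ over controls with velocity $y$. The function $\psi_J$ is continuous and has compact sublevel sets. So the infimum is attained when it is finite, and $L_J$ is lower semicontinuous. Put $L(x,y)=L_J(y)$ for $x\in F_J$. The action and the Hamiltonians are
$$
\mathbf I_T(q)=\int_0^T L(q(t),\dot q(t))\,dt,\qquad H_J(\theta)=\sup_y\bigl(\theta\cdot y-L_J(y)\bigr).
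$$
A path from $0$ to $r$ is *optimal* if it minimises $\mathbf I_T(q)$ over all $T\ge0$ and all paths with $q(0)=0$ and $q(T)=r$.

### The dual network

The dual network has service rates $\mu_k$, arrival rates $\bar\lambda_k=\nu_kp_{k0}$ and routing probabilities $\bar p_{kl}=\nu_lp_{lk}/\nu_k$. A path $x$ is a *dual fluid path* if
$$x(t)=x(0)+\bar\lambda t-(I-\bar P^{\mathsf T})D(t),$$
where $D$ is absolutely continuous, $D(0)=0$, and almost everywhere $\dot D_k\le\mu_k$, with equality if $x_k>0$. This is the oblique reflection problem of [11], with regulator $\mu t-D(t)$.

We have $(I-\bar P^{\mathsf T})\nu=\bar\lambda$ and $(I-\bar P^{\mathsf T})N=R$. The substitution $D(t)=\nu t+Nz(t)$ therefore turns the definition into
$$
x(t)=x(0)-Rz(t),\qquad\text{and a.e.}\quad \dot z_k\le\beta_k,\ \text{ with equality if }x_k>0.\tag{2}
$$
Since $R$ is invertible, $x$ determines $z$, and $z(0)=0$.

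### Momenta and essential faces

By (A), the linear system
$$
\eta_k=\beta_k\quad(k\notin J),\qquad \eta_k=(P\eta)_k\quad(k\in J)\tag{3}
$$
has a unique solution $\eta^J$, and $\eta^J\ge0$. Put
$$\theta^J_k=\ln(1+\eta^J_k),\qquad v^J=R\eta^J.$$
Then $\theta^J$ agrees with $\theta^*$ off $J$, and $v^J$ vanishes on $J$. Call $F_J$ *essential* if $\eta^J\le\beta$, or equivalently $\theta^J\le\theta^*$. Section 4 checks that these definitions agree with those of [11].

**Theorem.** *Let $r\in\mathbb R_+^K$ and $T^*=\max_k(R^{-1}r)_k/\beta_k$.*

**(a)** *There is exactly one dual fluid path $\bar q$ on $[0,\infty)$ with $\bar q(0)=r$. It satisfies $\bar q(t)=0$ if and only if $t\ge T^*$.*

**(b)** *Every path $q$ with $q(0)=0$ and $q(T)=r$ satisfies*
$$\mathbf I_T(q)\ge\theta^*\cdot r.$$
*Equality holds if and only if $T\ge T^*$ and $q(t)=\bar q(T-t)$ on $[0,T]$. Thus $q^*(t)=\bar q(T^*-t)$ is the unique optimal path, up to an initial wait at the origin.*

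**(c)** *On $(0,T^*)$, the path $q^*$ consists of at most $K$ line segments. They lie in essential faces $F_J$ with strictly decreasing sets $J$. In $F_J$ the path has velocity $v^J$ and momentum $\theta^J$, that is,*
$$H_J(\theta^J)=0,\qquad v^J\in\partial H_J(\theta^J).$$

**(d)** *A face is essential if and only if an optimal path to some point spends positive time in it.*

## 3. Proof

### The cost in one face

**Lemma 1.** *For all $J$ and $y$, we have $L_J(y)\ge\theta^J\cdot y$. When $y_J=0$, equality holds if and only if $F_J$ is essential and $y=v^J$.*

*Proof.* Write $\eta=\eta^J$ and put
$$u_0=1,\qquad u_k=1+\eta_k,\qquad w_k=\sum_{l=0}^Kp_{kl}u_l=1+(P\eta)_k.$$
Then $v^J_k=\nu_k(u_k-w_k)$, and (3) reads
$$
\mu_k=\nu_ku_k\quad(k\notin J),\qquad w_k=u_k\quad(k\in J).\tag{4}
$$
Let $\psi'_J\ge0$ be the cost (1) computed with the parameters
$$
\lambda'_k=\lambda_ku_k,\qquad \mu'_k=\mu_k\frac{w_k}{u_k},\qquad p'_{kl}=p_{kl}\frac{u_l}{w_k}\quad(0\le l\le K).\tag{5}
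$$
Each $(p'_{kl})_{l=0}^K$ is a probability vector with the same support as $(p_{kl})_{l=0}^K$.

This change has two properties. First, $\mu'_k=\mu_k$ for $k\in J$, so *the terms of (1) that contain an indicator do not change*. Second, *the total rate does not change*. Indeed, (4) gives $\mu_k-\mu'_k=\nu_k(u_k-w_k)$ for every $k$, so the traffic equations give
$$
\sum_k(\mu_k-\mu'_k)=\nu\cdot(I-P)\eta=\lambda\cdot\eta=\sum_k(\lambda'_k-\lambda_k).\tag{6}
$$

Now subtract $\psi'_J$ from $\psi_J$ term by term, using
$$\ell(s\mid m)-\ell(s\mid m')=s\ln(m'/m)+(m-m').$$
The terms $m-m'$ cancel, by (6) and because the rows of $p$ and $p'$ sum to one. Since $\ln(w_k/u_k)=0$ on $J$, what remains is
$$
\sum_ka_k\ln u_k+\sum_kd_k\ln\frac{w_k}{u_k}+\sum_kd_k\sum_{l=0}^K\varrho_{kl}\ln\frac{u_l}{w_k}=\sum_ky_k\ln u_k .
$$
So every control with velocity $y$ satisfies
$$
\boxed{\ \psi_J=\theta^J\cdot y+\psi'_J\ }\tag{7}
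$$
This proves the inequality. Since the infimum defining $L_J(y)$ is attained when finite, equality holds exactly when some control with velocity $y$ has $\psi'_J=0$.

Write $d_k=c_kw_k$. By (1), (4) and (5), $\psi'_J=0$ means that
$$
a_k=\lambda_ku_k,\qquad d_k\varrho_{kl}=c_kp_{kl}u_l,\qquad c_k=\nu_k\ \ (k\notin J),\qquad c_ku_k\le\mu_k\ \ (k\in J).
$$
The velocity of such a control is
$$y_k=u_k(\lambda+P^{\mathsf T}c)_k-w_kc_k.$$
Suppose $y_J=0$. As $w=u$ on $J$, we get $c_k=(\lambda+P^{\mathsf T}c)_k$ for $k\in J$. The vector $\nu$ solves the same equations and agrees with $c$ off $J$, so $c=\nu$ by (A). Hence $y=v^J$. Also $\nu_ku_k\le\mu_k$ on $J$, which says that $\eta\le\beta$.

Conversely, if $\eta\le\beta$, the control $a=\lambda'$, $d_k=\nu_kw_k$, $\varrho=p'$ has $\psi'_J=0$ and velocity $v^J$. ∎

### The dual fluid path

**Lemma 2.** *A path $x$ is a dual fluid path if and only if, for almost every $t$, the face $F_J$ containing $x(t)$ is essential and $\dot x(t)=-v^J$.*

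*Proof.* Write $x=x(0)-Rz$. For almost every $t$, (B) gives $\dot z_k=(P\dot z)_k$ on $J$. By (3), the requirement in (2) that $\dot z_k=\beta_k$ off $J$ is then equivalent to $\dot z=\eta^J$, that is, to $\dot x=-v^J$. The remaining requirement $\dot z\le\beta$ then says that $F_J$ is essential. ∎

**Lemma 3.** *On $[0,\infty)$, and on each interval $[0,T]$, there is exactly one dual fluid path $x$ with $x(0)=r$. For the path on $[0,\infty)$, each set $\{t>0:x_k(t)>0\}$ is an interval $(0,\tau_k)$, possibly empty, and $x(t)=0$ if and only if $t\ge T^*$.*

*Proof. Existence.* Starting from $z\equiv0$, iterate the right-hand side of
$$
z_k(t)=\min\bigl\{\beta_kt,\ r_k/\nu_k+(Pz(t))_k\bigr\}.\tag{8}
$$
The iterates increase, lie between $0$ and $\beta t$, and have concave coordinates. Their limit $z$ solves (8). Each $z_k$ is concave on $[0,\infty)$ with $0\le z_k(t)\le\beta_kt$, so it is Lipschitz with slopes in $[0,\beta_k]$.

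Put $x=r-Rz$, so that $x_k/\nu_k=r_k/\nu_k+(Pz)_k-z_k$. By (8), $x\ge0$, and $x_k(t)>0$ forces $z_k(t)=\beta_kt$. The bound on the slopes then gives
$$
x_k(t)>0\quad\Longrightarrow\quad z_k(s)=\beta_ks\ \text{ for all }s\in[0,t].\tag{9}
$$
Thus (2) holds.

*Shape.* If $x_k(t)>0$, then by (9) the function $x_k(s)=r_k+\nu_k(Pz(s))_k-\nu_k\beta_ks$ is concave on $[0,t]$. It is therefore positive on $(0,t]$. So the open set $\{t>0:x_k(t)>0\}$ has the form $(0,\tau_k)$.

*Emptying time.* We have $R^{-1}x(t)=R^{-1}r-z(t)$, and $R^{-1}\ge N^{-1}$ by (A). If $x_k(t)>0$, the $k$-th coordinate and (9) give $0<(R^{-1}r)_k-\beta_kt$, so $t<T^*$. If $x(t)=0$, then $R^{-1}r=z(t)\le\beta t$, so $t\ge T^*$.

*Uniqueness.* Let $(x,z)$ and $(\hat x,\hat z)$ be any two solutions of (2) on $[0,T]$ that start at $r$. Put $\Delta=z-\hat z$ and $M_k=\max_{[0,T]}\Delta_k\ge0$. Whenever $\Delta_k>(PM)_k$, we have
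$$\hat x_k=x_k+\nu_k\bigl(\Delta_k-(P\Delta)_k\bigr)>0.$$
So $\dot\Delta_k=\dot z_k-\beta_k\le0$ at almost all such times. Since $\Delta_k(0)=0$, the function $\Delta_k$ never exceeds $(PM)_k$. Hence $M\le PM\le P^nM\to0$, so $z\le\hat z$. By symmetry, $z=\hat z$. ∎

### Proof of the theorem

Part (a) is contained in Lemma 3.

**(b)** Let $q(0)=0$ and $q(T)=r$. Then
$$
\mathbf I_T(q)-\theta^*\cdot r=\int_0^T\bigl(L(q,\dot q)-\theta^*\cdot\dot q\bigr)\,dt.
$$
Let $F_J$ be the face containing $q(t)$. For almost every $t$, (B) gives $\dot q_J=0$, so $\theta^*\cdot\dot q=\theta^J\cdot\dot q$. By Lemma 1, the integrand is nonnegative, and it vanishes exactly when $F_J$ is essential and $\dot q=v^J$.

By Lemma 2, it vanishes almost everywhere if and only if $t\mapsto q(T-t)$ is a dual fluid path. This path starts at $r$, so by Lemma 3 the condition is that it equals $\bar q$ on $[0,T]$. Finally, $t\mapsto\bar q(T-t)$ starts at the origin exactly when $T\ge T^*$.

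**(c)** By Lemma 3, $\max_k\tau_k=T^*$. The times $\tau_k$ thus cut $(0,T^*)$ into at most $K$ intervals of positive length. On each of them $\bar q$ stays in one face $F_J$, and $J$ grows strictly from one interval to the next. By Lemma 2, each such face is essential and the velocity there is $-v^J$. Reversing time gives the description of $q^*$.

For an essential face, Lemma 1 says that $\theta^J\cdot y-L_J(y)$ has maximum $0$, attained at $y=v^J$. So $H_J(\theta^J)=0$, and for every $\theta$,
$$
H_J(\theta)\ge\theta\cdot v^J-L_J(v^J)=H_J(\theta^J)+(\theta-\theta^J)\cdot v^J.
$$
This means that $v^J\in\partial H_J(\theta^J)$.

**(d)** The proof of (b) shows that an optimal path lies in an essential face at almost all times. Conversely, let $F_J$ be essential and take $r\in F_J$. For small $t$, the path $r-tv^J$ stays in $F_J$. By Lemmas 2 and 3 it is an initial piece of $\bar q$. So for $T>T^*$, the optimal path $t\mapsto\bar q(T-t)$ spends positive time in $F_J$. ∎

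## 4. Agreement with the definitions of [11]

The proof is complete. This section checks that the momenta and essential faces of [11], which are defined there implicitly, are the ones used above.

**Momenta.** Following [11], let
$$
h_k(\theta)=e^{-\theta_k}\Bigl(1+\sum_lp_{kl}(e^{\theta_l}-1)\Bigr)-1,\qquad H_0(\theta)=\sum_k\lambda_k(e^{\theta_k}-1)+\sum_k\mu_kh_k(\theta).
$$
There, $\theta^{(m)}$ is the nonzero solution of $H_0=0$ and $h_k=0$ for $k\ne m$, and $\theta^*_m$ is defined as $\theta^{(m)}_m$. The momentum $\tilde\theta^{(J)}$ agrees with $\theta^*$ off $J$ and satisfies $h_k=0$ for $k\in J$.

With $\eta_k=e^{\theta_k}-1$ we have $e^{\theta_k}h_k(\theta)=(P\eta-\eta)_k$. The identity $\lambda\cdot\eta=\nu\cdot(I-P)\eta$ then gives
$$
H_0(\theta)=\sum_k\bigl(\mu_k-\nu_ke^{\theta_k}\bigr)h_k(\theta).\tag{10}
$$
By (A), the functions $h_k$ vanish simultaneously only at $\theta=0$. So $h_m(\theta^{(m)})\ne0$, and (10) forces $e^{\theta^{(m)}_m}=\mu_m/\nu_m$. The two definitions of $\theta^*$ therefore agree. The equations for $\tilde\theta^{(J)}$ become (3), so $\tilde\theta^{(J)}=\theta^J$.

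Every term of (10) vanishes at $\theta^J$. This also proves Theorem 2.1 and Lemma 2.5 of [11], without determinants.

**Essential faces.** In [11], $F_J$ is called essential if motion in $F_J$ with momentum $\theta^J$ is possible, that is, if some $y\in\partial H_J(\theta^J)$ has $y_J=0$.

In the variables $a_k$ and $f_{kl}=d_k\varrho_{kl}$, both $d$ and the velocity are linear. The cost $\psi_J$ is convex in these variables, because $d_k\ell(\varrho_{kl}\mid p_{kl})=\ell(f_{kl}\mid d_kp_{kl})$ and $\ell$ is jointly convex. So $L_J$ is convex as well as lower semicontinuous.

The control $(\lambda',\mu',p')$ has $\psi'_J=0$, so (7) gives $H_J(\theta^J)=0$ for every $J$. By convex duality, $y\in\partial H_J(\theta^J)$ if and only if $L_J(y)=\theta^J\cdot y$. Lemma 1 now shows that the two definitions of an essential face agree.
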